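# Optimal constant-composition codes of distance 2w−3 and 2w−2 for every composition and all large lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu and Ge determined the maximum size of quaternary codes of composition [2,1,1] and distance 5 or 6, apart from five lengths. These are the distances 2w−3 and 2w−2 for weight w=4. We give exact formulas at these two distances for every alphabet, every composition of weight w≥3, and every sufficiently large length, with no congruence condition. We do the same for q-ary constant-weight codes. We also show that the Zhu–Ge formula fails at two of their five open lengths, 8 and 9.

## 1. Introduction

A word over $\{0,1,\dots,q-1\}$ has *composition* $\bar w=[w_1,\dots,w_{q-1}]$ if each nonzero symbol $i$ occurs $w_i$ times. Its weight is $w=\sum w_i$. Let $A_q(n,d,\bar w)$ be the maximum size of a code of length $n$ and minimum distance at least $d$ whose words have composition $\bar w$. Define $A_q(n,d,w)$ in the same way for words of weight $w$.

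We assume $w\ge3$ and $w_1\ge\dots\ge w_{q-1}\ge1$, and we put $w_2=0$ if $q=2$. The distances $2w-3$ and $2w-2$ are those at which optimal codes have size of order $n^2$.

### Previous results

Zhu and Ge [1] proved
$$A_4(n,5,[2,1,1])=n\left\lfloor\tfrac{n-1}2\right\rfloor\quad(n\ge12,\ n\ne13),$$
$$A_4(n,6,[2,1,1])=\left\lfloor\tfrac n2\left\lfloor\tfrac{n-1}3\right\rfloor\right\rfloor\quad(n\ge6,\ n\ne7).$$
They left distance 5 open for $n=8,9,10,11,13$.

Results covering all large lengths are also known for weight three [2], and ternary codes of weight four are treated in [3, 4]. The binary case is the packing problem, solved for large $n$ by Caro and Yuster [5]. Distance $2w-1$ is solved for large $n$ in [6].

For arbitrary compositions and $d\in\{2w-3,2w-2\}$, the best result we know is due to Chee, Gao, Kiah, Ling, Zhang and Zhang [7]. They showed that Johnson-type bounds are attained for large $n$ *in certain congruence classes*, for both constant-composition and constant-weight codes. In the conference version they conjectured that these bounds are always within $O(1)$ of the truth.

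For general distances, Liu and Shangguan [8] found the leading term for odd $d$, and Bennett [9] did so for constant-weight codes with even $d$. Wang, Li and Shi [10] obtained exact values for constant-weight codes of odd distance, again under divisibility conditions.

### New results

Put
$$J(a,b)=\left\lfloor\frac na\left\lfloor\frac{n-1}b\right\rfloor\right\rfloor,\qquad
\varepsilon(a,b)=\begin{cases}1&\text{if } b\mid n-1\text{ and }ab\nmid n(n-1),\\0&\text{otherwise.}\end{cases}$$

**Theorem 1.** Fix $\bar w$ and put $k=w_1$. For all sufficiently large $n$,
$$A_q(n,2w-3,\bar w)=\begin{cases}
J(k,k)-\varepsilon(k,k)&\text{if }w_2=k,\\
\min\{J(k,k-1),\,J(k-1,k)\}&\text{if }w_2=k-1,\\
J(k,k-1)-\varepsilon(k,k-1)&\text{if }w_2\le k-2,
\end{cases}$$
and
$$A_q(n,2w-2,\bar w)=\min\left\{J(k,w-1),\ \left\lfloor\frac nw\left\lfloor\frac{w(n-1)}{k(w-1)}\right\rfloor\right\rfloor\right\}-\varepsilon,$$
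where $\varepsilon=\varepsilon(k,w-1)$ if $k(w-1)\mid w(n-1)$, and $\varepsilon=0$ otherwise.

For $\bar w=[2,1,1]$ these are the two formulas of [1]. Together with [6], Theorem 1 determines $A_q(n,d,\bar w)$ for all $d\ge2w-3$ and all large $n$.

**Theorem 2.** Fix $q\ge2$, $w\ge3$ and $d\in\{2w-3,2w-2\}$. Put $\gamma=q-1$ if $d=2w-3$, and $\gamma=1$ if $d=2w-2$. Let $r=\lfloor\gamma(n-1)/(w-1)\rfloor$. For all sufficiently large $n$,
$$A_q(n,d,w)=\left\lfloor\frac{(q-1)nr}{w}\right\rfloor-\varepsilon,$$
where $\varepsilon=1$ if $w-1\mid\gamma(n-1)$ and $w\nmid(q-1)nr$, and $\varepsilon=0$ otherwise.

Theorem 2 proves the conjecture of [7] for constant-weight codes, with additive constant 1. For constant-composition codes, the known small-weight results already contain counterexamples. Theorem 1 shows that the conjecture holds exactly when $w_2\ne w_1-1$ for $d=2w-3$, and exactly when $w_1\mid w$ for $d=2w-2$.

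The thresholds on $n$ are not explicit, so these theorems do not settle the five small lengths of [1]. A separate argument shows that two of them are genuine exceptions.

**Theorem 3.** $A_4(8,5,[2,1,1])\le23$ and $A_4(9,5,[2,1,1])\le35$.

### Method

As in [5], we solve a sparse problem and finish with a decomposition theorem for dense graphs. The difficulty is that many codewords use the same pair of coordinates, and the symbols left unused on a pair do not form a graph decomposition problem.

Proposition 5 overcomes this by turning an integer solution into a code. It adapts the splitting and elimination steps of Keevash's clique exchange method [11]; see also [12]. Proposition 6 then reduces existence to a condition on degrees.

## 2. Preliminaries

Until Section 7, fix $\bar w$ and $d\in\{2w-3,2w-2\}$. "Word" means a word of composition $\bar w$, and "code" means a set of words with minimum distance at least $d$. "Bounded" means bounded independently of $n$. The threshold for "large $n$" may depend on the bounds in the hypotheses. We write $\|G\|$ for the number of edges of a graph $G$.

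Put $g=q-1$ and $k=w_1$. A symbol $i$ is *heavy* if $w_i=k$. The heavy symbols are $1,\dots,s$.

A *vertex* is a pair $(x,i)$, where $x$ is a coordinate and $i\in[g]$. We identify a word $u$ with its $w$ vertices $(x,u_x)$, $x\in\operatorname{supp}u$. Then
$$d_H(u,u')=2w-|\operatorname{supp}u\cap\operatorname{supp}u'|-|u\cap u'|.\tag{1}$$
In particular, words whose supports share at most one coordinate have distance at least $d$.

### Links and patterns

Put $c_{ij}=w_j-\delta_{ij}$ and $W_{ij}=w_ic_{ij}$. The $g\times g$ matrix $W$ is symmetric and has even diagonal.

A *link* is an unordered pair of vertices $(x,i)(y,j)$ with $x\ne y$ and $W_{ij}>0$. It lies *over* the pair $xy$. For a set $T$ of links, let $T(x,y)$ be the 0–1 matrix whose $(i,j)$ entry records whether $(x,i)(y,j)\in T$. Put $T(x)=\sum_yT(x,y)$.

The *lines* of a $g\times g$ matrix are its single cells if $d=2w-3$, and its rows and columns if $d=2w-2$. A *pattern* is a 0–1 matrix that vanishes wherever $W$ does and has at most one 1 in each line. A set $T$ of links is *admissible* if every $T(x,y)$ is a pattern.

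The first fact below follows from (1). The second is trivial for cells, and is König's edge-colouring theorem for rows and columns.

**(F1)** The words of a code share no link, and their links form an admissible set. Conversely, a family with these two properties is a code if any two of its supports share at most two coordinates.

**(F2)** A nonnegative integer matrix that vanishes wherever $W$ does, and has all line sums at most $h$, is a sum of $h$ patterns.

Let $\lambda=k\beta$ be the largest line sum of $W$. Call a line *tight* if its sum in $W$ is $\lambda$. Explicitly:

| Case | $\beta$ | Tight lines |
|---|---|---|
| $d=2w-3$, $w_2=k$ | $k$ | cells $(i,j)$ with $i\ne j$ both heavy |
| $d=2w-3$, $w_2<k$ | $k-1$ | cell $(1,1)$, and cells $(1,j),(j,1)$ with $w_j=k-1$ |
| $d=2w-2$ | $w-1$ | rows and columns of heavy symbols |

### Two quoted results

**Theorem A** ([7]). For all large $m\equiv1\pmod\lambda$ we have $A_q(m,d,\bar w)=m(m-1)/\lambda$. For all large $m\equiv1\pmod{w(w-1)}$ we have $A_q(m,d,w)=g\gamma m(m-1)/(w(w-1))$, with $\gamma$ as in Theorem 2.

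Fix one code of length $m\ge w$ and size $m(m-1)/\lambda$, and call it the *seed*. A graph is *$K_m$-divisible* if $m-1$ divides all its degrees and $\binom m2$ divides its number of edges.

**Theorem B** ([11, 13]). For each $m\ge3$ there is $\eta>0$ such that, for large $n$, every $K_m$-divisible graph on $n$ points with minimum degree at least $(1-\eta)n$ has an edge decomposition into copies of $K_m$.

### Bounded degree sequences

**Lemma 4.** For every $C$ there is $\ell_0$ with the following property. Let $G_0$ be a graph on $[n]$ of maximum degree at most $C$. Let $a,a':[n]\to\{0,\dots,C\}$ have the same sum, which is either $0$ or at least $\ell_0$. Then some simple graph edge-disjoint from $G_0$ has an orientation with out-degrees $a$ and in-degrees $a'$.

*Proof.* Consider directed multigraphs with these degrees, loops allowed. Call an arc *bad* if it is a loop, or its pair is an edge of $G_0$, or its pair carries another arc. Minimise first the number of loops and then the number of bad arcs.

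Suppose $xy$ is bad, and take it to be a loop if there is one. For $\ell_0$ large, there is an arc $x'y'$ neither of whose ends equals or is adjacent to $x$ or $y$, in the multigraph or in $G_0$. Replace $xy,x'y'$ by $xy',x'y$.

This creates no loop. If $x=y$, the number of loops falls. Otherwise the new arcs occupy two distinct unused pairs, so the number of bad arcs falls. Both outcomes contradict minimality. ∎

A nonnegative integer function with even sum is the sum of two such functions with equal sums. So the lemma also gives undirected graphs with prescribed bounded degrees, provided their sum is even and is either zero or large.

## 3. The upper bounds in Theorem 1

Call $n$ *exceptional* if the relevant formula subtracts 1. Put $r=\lfloor(n-1)/\beta\rfloor$. For exceptional $n$ we have $n-1=\beta r$ and $k\nmid nr$.

Take a code of size $M$ with link set $T$, and let $r_i(x)$ count its words containing $(x,i)$. Then
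$$\sum_xr_i(x)=w_iM,\qquad T(x)_{ij}=c_{ij}r_i(x).$$
By (F1), every line sum of $T(x)$ is at most $n-1$.

**Distance $2w-3$.** Each tight cell $(i,j)$ gives $M\le J(w_i,c_{ij})$. These are the stated bounds without $\varepsilon$.

Suppose $n$ is exceptional and $M=\lfloor nr/k\rfloor$. Put $j=2$ if $w_2=k$, and $j=1$ otherwise. For $i\in\{1,j\}$, the nonnegative integers $r-r_i(x)$ have sum $nr-kM\in[1,k-1]$.

Choose $x$ with $r_1(x)<r$. For at least $\beta$ coordinates $y\ne x$, the link $(x,1)(y,j)$ is missing from $T$. Each such $y$ has $r_j(y)<r$. Counting $x$ itself when $j=1$, we find $k$ coordinates with $r_j<r$, a contradiction.

**Distance $2w-2$.** Put $R(x)=\sum_ir_i(x)$. For heavy $i$, row $i$ and column $i$ of the matrix $(c_{ij}r_i(x))$ have sums
$$(w-1)r_i(x)\qquad\text{and}\qquad kR(x)-r_i(x).\tag{2}$$
Hence $r_1(x)\le r$ and
$$R(x)\le R_0:=\left\lfloor\frac{n-1+r}k\right\rfloor=\left\lfloor\frac{w(n-1)}{\lambda}\right\rfloor.$$
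Summing over $x$ gives $kM\le nr$ and $wM\le nR_0$. For $\bar w=[3,1]$ this argument appears in [4].

Suppose $n$ is exceptional, so that $kR_0=wr=n-1+r$, and suppose $M=\lfloor nr/k\rfloor$. Then
$$\sum_x(R_0-R(x))=\frac wk(nr-kM)<w.$$
If $R(y)=R_0$, then (2) forces $r_1(y)=r$, and column 1 of $T(y)$ has sum $n-1$.

Choose $x$ with $r_1(x)<r$. Then $R(x)<R_0$. At least $w-1$ other coordinates $y$ lie in no word containing $(x,1)$. For each of them, column 1 of $T(y)$ has sum less than $n-1$, so $R(y)<R_0$. This gives $w$ coordinates with $R<R_0$, a contradiction. ∎

## 4. Completing a sparse set of links

**Proposition 5.** Let $H$ be a graph on $[n]$ of bounded degree such that $K_n-H$ is $K_m$-divisible. Let $T$ be an admissible set of links over edges of $H$. Suppose there are nonnegative integers $\rho_i(x)$ and $M_0$ with
$$T(x)_{ij}=c_{ij}\rho_i(x),\qquad\sum_x\rho_i(x)=w_iM_0.$$
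Then, for large $n$, there is a code of length $n$ and size $M_0+2\|K_n-H\|/\lambda$.

*Proof.* We introduce new coordinates freely, and map them back into $[n]$ in Step 4.

A *signed family* $\Phi$ is a list of words with signs. Let $\partial\Phi$ be the signed sum of all links of its words, in the free abelian group on links. Call $\Phi$ *sparse* if it has $O(n)$ words and each coordinate is in $O(1)$ of them. Note that the $\rho_i(x)$ are bounded and $M_0=O(n)$.

**Step 1: a sparse signed family $\Phi_1$ with $\partial\Phi_1=T$.**

Take $M_0$ positive words on disjoint sets of new coordinates. To each of their vertices $v'$ assign a vertex $v\in[n]\times[g]$ with the same symbol, using $(x,i)$ exactly $\rho_i(x)$ times. For each $v'$, add a positive word $Z\cup\{v\}$ and a negative word $Z\cup\{v'\}$, where $Z$ lies on $w-1$ new coordinates. Call the resulting sparse family $\Phi_0$.

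The signed number of words of $\Phi_0$ through $(x,i)$ is $\rho_i(x)$ for $x\in[n]$, and is zero at every new vertex. So in $T-\partial\Phi_0$, for each vertex $v$ and symbol $j$, the coefficients of the links from $v$ to vertices with symbol $j$ sum to zero.

For each $v$ and $j$, pair these positive and negative links, counted with multiplicity. Following the pairings splits $T-\partial\Phi_0$ into closed alternating walks
$$\sum_{a=1}^{2l}(-1)^av_av_{a+1},$$
where indices are modulo $2l$ and $v_a,v_{a+2}$ have the same symbol. The walks have total length $O(n)$ and visit each coordinate $O(1)$ times in all.

A *square* is a combination of links
$$[v,y,v',y']=vy-yv'+v'y'-y'v$$
on four distinct coordinates, where $v,v'$ have the same symbol and $y,y'$ have the same symbol. Choose $Z$ on $w-2$ new coordinates so that $Z\cup\{v,y\}$ is a word. Then the square is the image under $\partial$ of
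$$(Z\cup\{v,y\})-(Z\cup\{y,v'\})+(Z\cup\{v',y'\})-(Z\cup\{y',v\}).$$

For each walk, take vertices $y_1,\dots,y_{2l}$ on new coordinates, giving $y_a$ the symbol of $v_{a+1}$. By telescoping, the walk equals
$$\sum_{a=1}^{2l}(-1)^a[v_a,v_{a+1},y_{a+1},y_a]-\sum_{a=1}^{l-1}(-1)^a[y_a,y_{a+1},y_{2l-a},y_{2l+1-a}].$$
Add to $\Phi_0$ the four words for each of these squares, with the appropriate signs and a new $Z$ each time. This gives $\Phi_1$.

**Step 2: separating the negative words.**

Fix a prime $p$ and distinct $\xi_1,\dots,\xi_w\in\mathbb F_p$ such that, for each $c\in[w]$, the products $(\xi_c-\xi_a)(\xi_c-\xi_b)$ are distinct as $\{a,b\}$ ranges over the 2-subsets of $[w]\setminus\{c\}$. This is possible for large $p$, since we need only avoid the zeros of finitely many nonzero polynomials.

The *trade* has coordinate set $[w]\times\mathbb F_p$. Coordinate $(a,z)$ carries a symbol depending only on $a$, with symbol $i$ used for $w_i$ values of $a$. For $f\in\mathbb F_p[t]$, let $u_f$ be the word with support $\{(a,f(\xi_a)):a\in[w]\}$ and these symbols. Put
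$$\mathcal A=\{u_f:\deg f\le1\},\qquad\mathcal B=\{u_f:f\text{ monic quadratic}\}.$$

Any two coordinates with different first entries lie in exactly one word of $\mathcal A$ and exactly one word of $\mathcal B$. Hence $\partial\mathcal A=\partial\mathcal B$.

The word $u_0$ meets each other word of $\mathcal A$ in at most one coordinate, and each word of $\mathcal B$ in at most two. The words meeting it in two are those with $f=(t-\xi_a)(t-\xi_b)$, $a\ne b$. By the choice of the $\xi_a$, they are pairwise disjoint outside $u_0$.

*Splitting.* Let $X$ consist of $[n]$ and all coordinates of $\Phi_1$. For each term $\pm u$ of $\Phi_1$, take a copy of the trade with $u_0=u$ and all other coordinates new. Replace $\pm u$ by $\pm\big(\mathcal B-(\mathcal A\setminus\{u\})\big)$. The result $\Phi_2$ is sparse, and $\partial\Phi_2=T$.

Every word of $\Phi_2$ has at most two coordinates in $X$. Call it *rooted* if it has exactly two. By construction:

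1. Rooted words have pairwise disjoint supports outside $X$.
2. A pair of coordinates not contained in $X$ lies in at most one negative word.
3. Two rooted words with the same pair in $X$ come from different copies, and no word contains new coordinates from two different copies.

*Elimination.* All coefficients of $T$ are nonnegative. So we can match each negative rooted word $u^-$ with its own positive rooted word $u^+$ having the same link over $X$.

For each matched couple, take a further copy of the trade with
$$u_0=u^+,\qquad u_{(t-\xi_1)(t-\xi_2)}=u^-,$$
and all other coordinates new. This is possible because $u^+$ and $u^-$ have the same composition and meet only in their common link. Replace $u^+-u^-$ by $(\mathcal B\setminus\{u^-\})-(\mathcal A\setminus\{u^+\})$, which has the same image under $\partial$.

Let $P$ and $N$ be the positive and negative words of the resulting sparse family. Then
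$$\partial P=T+\partial N.\tag{3}$$
Each word of $P$ has at most two coordinates in $X$, and each word of $N$ has at most one.

We claim that no pair of coordinates lies in two words of $N$. For two surviving words of $\Phi_2$, this is property 2.

Now take a pair in a new negative word, belonging to the copy for $(u^+,u^-)$. No other new negative word contains this pair: $\mathcal A$ covers it once, and by property 1 the elimination copies are disjoint outside $X$. The pair is not contained in $u^+$. So it contains a coordinate introduced in this copy, or lies in $u^-$, or joins a coordinate of $u^+$ outside $X$ to a coordinate of $u^-$ outside $X$. By properties 2 and 3, no surviving negative word contains it. This proves the claim.

**Step 3: a code on a sparse graph.**

The links of $N$ lie over distinct pairs, none of them inside $[n]$. So the right side of (3) is an admissible set, and the words of $P$ share no link.

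Any pair shared by two words of $P$ carries two links, and hence lies inside $[n]$. A word of $P$ has at most two coordinates in $[n]$, so two words of $P$ share at most two coordinates. By (F1), $P$ is a code.

For each $u\in N$, take a copy $S_u$ of the seed that contains $u$, on $\operatorname{supp}u$ together with $m-w$ new coordinates. Let $K_u$ be the complete graph on these $m$ coordinates. The graphs $H$ and $K_u$ ($u\in N$) are edge-disjoint. Their union $G$ has $O(n)$ points and bounded degree. Put
$$\mathcal C=P\cup\bigcup_{u\in N}(S_u\setminus\{u\}).$$
Every support in $\mathcal C$ is a clique of $G$.

To see that $\mathcal C$ is a code, it remains to compare $u'\in P$ with $u''\in S_u\setminus\{u\}$ when their supports meet in a set $I$ with $|I|\ge2$. Here $I\subseteq\operatorname{supp}u$. Over each pair in $I$, the only link in (3) is the link of $u$. Therefore $u'$ agrees with $u$ on $I$, and (1) gives
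$$d_H(u',u'')\ge d_H(u,u'')\ge d.$$

The hypotheses give $|T|=\binom w2M_0$, so (3) gives $|P|-|N|=M_0$. Hence
$$|\mathcal C|=M_0+|N|\,m(m-1)/\lambda.$$

**Step 4: returning to $[n]$.**

Suppose $G$ has at most $Bn$ points, where $B$ is a bounded integer. Extend the identity on $[n]$ to a map $\psi:V(G)\to[n]$, one point at a time. When placing $y$, avoid:

- points that already have $2B$ preimages;
- images of placed points within distance two of $y$ in $G$;
- points already joined, in the image graph, to the image of a placed neighbour of $y$.

The first rule excludes at most $n/2$ points and keeps the image graph of bounded degree. The other two therefore exclude $O(1)$ points, so a choice exists. They also ensure that $\psi$ sends the edges of $G$ to distinct edges of $K_n$.

Thus $\psi$ is injective on each support in $\mathcal C$. If two image words share at least two coordinates, each shared pair has a unique preimage edge, which lies in both original words. Their distance is then unchanged. Otherwise their distance is at least $2w-2$. So $\psi(\mathcal C)$ is a code of size $|\mathcal C|$.

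The graph $K_n-\psi(G)$ is obtained from $K_n-H$ by deleting $|N|$ edge-disjoint copies of $K_m$. It is $K_m$-divisible and has minimum degree $n-O(1)$. Decompose it by Theorem B, and put a seed on each block.

A word on one of these blocks shares at most one coordinate with any word not belonging to that seed, so we obtain a code. In all, $K_n-H$ has been split into copies of $K_m$, each contributing $m(m-1)/\lambda$ words. This gives the stated size. ∎

## 5. A numerical criterion

In the next proposition, $L$ accounts for the unused capacity in the tight lines.

**Proposition 6.** Let $M$ and $r_i(x)$, for $i\in[g]$ and $x\in[n]$, be integers with
$$\sum_xr_i(x)=w_iM,\qquad r_i(x)=w_in/\lambda+O(1).\tag{4}$$
Let $L$ be a set of links lying over distinct pairs of $[n]$, and suppose these pairs form a graph of bounded degree. Suppose that, for every $x$, every tight line of the matrix
$$D(x)_{ij}=c_{ij}r_i(x)+L(x)_{ij}$$
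has sum $n-1$. Then, for large $n$, there is a code of length $n$ and size $M$.

*Proof.* Call a pattern *full* if it has a 1 in every tight line. Let $\mathcal F$ be the set of full patterns. Let $\Lambda$ be the group of integer matrices that vanish wherever $W$ does and whose tight lines all have the same sum. Define
$$\phi:\mathbb Z^{\mathcal F}\to\Lambda,\qquad\phi(z)=\sum_\tau z_\tau\tau.$$
Transposition acts on both groups and commutes with $\phi$. Call $z\in\mathbb Z^{\mathcal F}$ *balanced* if $z=y+y^{\mathsf T}$ for some $y\in\mathbb Z^{\mathcal F}$.

If $A\in\Lambda$ and $c$ is a large integer, then $A+cW$ is nonnegative and its tight lines have the largest sum. By (F2) it is a sum of patterns, all necessarily full. The same holds for $W$. This has three consequences.

1. Every cell where $W$ is positive is covered by a full pattern.
2. The map $\phi$ is onto. Since $\Lambda$ is free, we can fix a homomorphism $\sigma$ with $\phi\sigma=\mathrm{id}$.
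3. Taking $A=-\sum_{\tau\in\mathcal F}\tau$ gives $\pi_0$ with all entries positive and $\phi(\pi_0)=cW$. So $\pi=m(m-1)(\pi_0+\pi_0^{\mathsf T})$ is positive and balanced, and $\phi(\pi)=\mu W$ with $\mu=2cm(m-1)$.

**Choosing the number of patterns at each coordinate.** Choose a multiple $t_0$ of $\mu$ with $t_0=n/\lambda+O(1)$ and $r_i(x)\ge t_0w_i$ for all $i,x$. The matrices $D_0(x)=D(x)-t_0W$ lie in $\Lambda$ and are nonnegative and bounded. Their sum
$$\Sigma=(M-t_0n)W+\sum_xL(x)$$
is symmetric with even diagonal. Its tight lines have the even sum $n(n-1-t_0\lambda)$.

We can write $\Sigma=Y+Y^{\mathsf T}$ with $Y\in\Lambda$ nonnegative. For $d=2w-3$, halve each entry, rounding down above the diagonal and up below it. For $d=2w-2$, view $\Sigma$ as the adjacency matrix of a multigraph on $[g]$, with loops counted twice. Orient it so that in-degree and out-degree differ by at most one everywhere, and let $Y$ count the arcs. Heavy symbols have even degree, so their in-degrees and out-degrees are equal.

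The vector
$$\kappa=\sigma(Y)+\sigma(Y)^{\mathsf T}-\sum_x\sigma(D_0(x))$$
lies in $\ker\phi$. Its coefficients in a fixed basis of $\ker\phi$ are $O(n)$. Sharing them out as equally as possible gives $\kappa=\sum_x\kappa_x$, with each $\kappa_x\in\ker\phi$ bounded.

For a bounded positive integer $c'$, put
$$z(x)=\sigma(D_0(x))+\kappa_x+c'\pi,\qquad t=t_0-c'\mu.$$
Then $z(x)$ is bounded, $\sum_xz(x)$ is balanced, and $\phi(z(x))=D(x)-tW$. Choose $c'$ so that every entry of every $z(x)$ exceeds the maximum degree of the graph underlying $L$.

**Placing the patterns.** We build a graph $H$ and a link set $T^*\supseteq L$ over it, such that $T^*(x,y)$ is full for every edge $xy$ of $H$.

First extend each link of $L$ to a full pattern over its pair. Let $z^L_\tau(x)$ count the coordinates $y$ for which $T^*(x,y)=\tau$ so far. The vectors $z'(x)=z(x)-z^L(x)$ are positive and bounded, and their sum is balanced.

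Now apply Lemma 4 once for each set $\{\tau,\tau^{\mathsf T}\}\subseteq\mathcal F$, avoiding all pairs already used.

- If $\tau\ne\tau^{\mathsf T}$, prescribe out-degrees $z'_\tau$ and in-degrees $z'_{\tau^{\mathsf T}}$. Put $T^*(x,y)=\tau$ on each arc $xy$.
- If $\tau=\tau^{\mathsf T}$, prescribe undirected degrees $z'_\tau$. Put $\tau$ on each edge.

Balance gives the required equality or parity of the degree sums, and these sums are at least $n$.

We now have $T^*(x)=D(x)-tW$. Summing over a tight line shows that $H$ is regular of the bounded degree $n-1-t\lambda$. So $K_n-H$ is $t\lambda$-regular, and it is $K_m$-divisible because $m(m-1)\mid t$.

Apply Proposition 5 to $T=T^*\setminus L$, with $\rho_i(x)=r_i(x)-tw_i$ and $M_0=M-tn$. It gives a code of size $M_0+tn=M$. ∎

## 6. The lower bounds in Theorem 1

Let $M$ be the value claimed in Theorem 1, and keep $r$ and $R_0$ from Section 3. Put
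$$\ell=n(n-1)-\lambda M,$$
so that $0\le\ell=O(n)$. We construct the data required by Proposition 6.

Call an integer function *equitable* if its values differ by at most one. An equitable function $r_i$ on $[n]$ with sum $w_iM$ satisfies (4).

### 6.1 Non-exceptional lengths

First, either $\ell=0$ or $\ell\ge n/w$. Indeed, if some inner floor in the formula has a non-integral argument, the corresponding term gives $\ell\ge n/w$. If all inner arguments are integers, then $\lambda\mid n(n-1)$ and $\ell=0$. This divisibility holds because $n$ is not exceptional, or, when $d=2w-3$ and $w_2=k-1$, because $k(k-1)\mid n-1$. So Lemma 4 applies to all the degree sequences below.

To *add links of type $(i,j)$ with degrees $(a,a')$* means to apply Lemma 4, avoiding pairs already used, and to turn each arc $xy$ into a link $(x,i)(y,j)$ of $L$. This adds $a(x)$ to $L(x)_{ij}$ and $a'(x)$ to $L(x)_{ji}$.

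**Distance $2w-3$.** Take every $r_i$ equitable. For a tight cell $(i,j)$, put
$$a_{ij}(x)=n-1-c_{ij}r_i(x).$$
This function is bounded and has sum $\ell$. It is nonnegative because $M\le J(w_i,c_{ij})$.

For each tight cell with $i<j$, add links of type $(i,j)$ with degrees $(a_{ij},a_{ji})$. If $(1,1)$ is tight, then $\lambda=k(k-1)$, so $\ell$ is even. In that case split $a_{11}=a'+a''$ into nonnegative functions with equal sums, and add links of type $(1,1)$ with degrees $(a',a'')$.

**Distance $2w-2$, with $s<g$.** Let $R$ be equitable with sum $wM$. Then $R\le R_0$, so
$$kR(x)-(n-1)\le r.$$
The left side has sum $kM-\ell\le kM$, and the right side has sum $nr\ge kM$. Hence there is an integer function $f$ with
$$kR(x)-(n-1)\le f(x)\le r,\qquad\sum_xf(x)=kM.$$
Both bounds on $f$ are $kn/\lambda+O(1)$.

Put $r_i=f$ for $i\le s$, take $r_i$ equitable for $s<i<g$, and put $r_g=R-\sum_{i<g}r_i$. Then (4) holds. By (2), each tight row and each tight column falls short of $n-1$ by, respectively,
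$$a=n-1-(w-1)f,\qquad a'=n-1-kR+f.$$
These functions are nonnegative and bounded, and both have sum $\ell$. For each $i\le s$, add links of type $(i,g)$ with degrees $(a,a')$.

**Distance $2w-2$, with $s=g$.** Let all $r_i$ equal one equitable function $f$ with sum $kM$. Every line falls short of $n-1$ by $a=n-1-(w-1)f\ge0$, and $a$ has sum $\ell$.

If $g$ is even, add links of type $(i,i+1)$ with degrees $(a,a)$ for each odd $i$.

If $g$ is odd, then $\ell$ is even, because $g\ell=gn(n-1)-w(w-1)M$. Split $a=a'+a''$ into nonnegative functions with equal sums. For each $i$ modulo $g$, add links of type $(i,i+1)$ with degrees $(a',a'')$.

In both cases every line of $L(x)$ has sum $a(x)$.

### 6.2 Exceptional lengths

Now $n-1=\beta r$ and $k\ge2$, and $e=nr-kM$ satisfies $k<e<2k$. Choose disjoint $e$-subsets $E_1,\dots,E_s$ of $[n]$. For heavy $i$, put $r_i=r-\mathbf 1_{E_i}$, and label the coordinates in $E_i$ with the symbol $i$.

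We describe $L$ as a simple graph on labelled coordinates. We use the standard fact that a $(k-1)$-regular graph on $e\ge k$ points exists whenever $(k-1)e$ is even.

**Distance $2w-3$.** Take the remaining $r_i$ equitable. If $w_2=k$, put a $k$-regular bipartite graph between $E_i$ and $E_j$ for all $i<j\le s$. If $w_2\le k-2$, put a $(k-1)$-regular graph on $E_1$; here $(k-1)e=\ell$ is even. In either case, every tight cell of $D(x)$ equals $n-1$.

**Distance $2w-2$.** Here $kR_0=wr$, so $we/k=nR_0-wM$ is an integer. Choose a further disjoint set $E_0$ of size $(w-sk)e/k$ and label it with $g$. It is empty if $s=g$. Put
$$E=E_0\cup\dots\cup E_s,\qquad R=R_0-\mathbf 1_E,$$
so that $R$ has sum $wM$.

If $s=g$, then $R=\sum_ir_i$ already. Otherwise take $r_i$ equitable for $s<i<g$ and put $r_g=R-\sum_{i<g}r_i$. Then (4) holds. By (2), for heavy $i$, row $i$ falls short of $n-1$ by $(w-1)\mathbf 1_{E_i}$, and column $i$ falls short by $k\mathbf 1_E-\mathbf 1_{E_i}$.

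These shortfalls are filled exactly by the union of:

- a $(k-1)$-regular graph on each $E_i$, $1\le i\le s$;
- a $k$-regular bipartite graph between $E_i$ and $E_j$, $1\le i<j\le s$;
- for each $1\le i\le s$, a bipartite graph with degree $w-sk$ on $E_i$ and degree $k$ on $E_0$.

The first graph exists because $(k-1)e$ is even. Indeed, if $k$ is even then $wr=kR_0$ is even, so $n=(w-1)r+1\equiv r+1\pmod2$, and hence $nr$ and $e$ are even. For the third graph, arrange $E_i$ in a circle and join successive points of $E_0$ to successive runs of $k$ points.

In every case Proposition 6 gives a code of size $M$. With Section 3, this proves Theorem 1. ∎

## 7. Proof of Theorem 2

Now allow all words of weight $w$, and all links $(x,i)(y,j)$ with $x\ne y$. Patterns are no longer required to vanish anywhere, and (F1) still holds. The maximal patterns are the all-one matrix if $d=2w-3$, and the permutation matrices if $d=2w-2$. Put $h=\gamma(n-1)$.

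**Upper bound.** Extend the pattern of a code over each pair to a maximal one. The $M$ words become edge-disjoint copies of $K_w$ in an $h$-regular graph on $gn$ vertices. Hence $wM\le gnr$.

Suppose $\varepsilon=1$ and $M=\lfloor gnr/w\rfloor$. The uncovered edges then form a nonempty graph with all degrees divisible by $w-1$. It has at most $gnr-wM<w$ non-isolated vertices, which is impossible.

**Completion.** Take the constant-weight seed from Theorem A. Proposition 5 holds with the following change. Assume that $(x,i)$ lies in $(w-1)\rho_i(x)$ links of $T$ and that $\sum_{x,i}\rho_i(x)=wM_0$. The resulting code has size
$$M_0+\frac{2g\gamma\,\|K_n-H\|}{w(w-1)}.$$

The proof needs three adjustments. In Step 1, drop all requirements that symbols match, and pair links at a vertex regardless of symbol. In Step 2, give each coordinate of the trade one arbitrary nonzero symbol, keeping those of the prescribed words. In Step 3, permute the nonzero symbols at each coordinate of the seed so that it contains $u$.

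**Lower bound.** Let $M$ be the claimed value. We choose integers $r_i(x)$ with total $wM$, and put $a_i(x)=h-(w-1)r_i(x)$. The total of the $a_i(x)$ is $\ell=gnh-w(w-1)M$, which is even. We need a set $L$ of links over distinct pairs, with $a_i(x)$ links at $(x,i)$.

If $\varepsilon=0$, take $r_i(x)$ equitable over all $gn$ vertices. The $a_i(x)$ are nonnegative and bounded, and $\ell=0$ or $\ell\ge gn$. Lemma 4 gives a graph with degrees $\sum_ia_i(x)$. Label $a_i(x)$ of the edge ends at $x$ with $i$ to obtain $L$.

If $\varepsilon=1$, put $e=gnr-wM$, so that $w<e<2w$. Let $r_i(x)=r$, except that $r_1(x)=r-1$ on a set of $e$ coordinates. Let $L$ be a $(w-1)$-regular graph on this set, with all symbols 1. It exists because $(w-1)e=\ell$ is even.

Choose a multiple $t$ of $w(w-1)m(m-1)$ such that $n-1-t$ is bounded and exceeds every degree of the graph underlying $L$. By Lemma 4, extend that graph to an $(n-1-t)$-regular graph $H$. Then $K_n-H$ is $K_m$-divisible.

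Put a maximal pattern on each edge of $H$, containing the link of $L$ if there is one. Delete $L$ to obtain $T$. The modified proposition applies with
$$\rho_i(x)=r_i(x)-\frac{\gamma t}{w-1},\qquad M_0=M-\frac{g\gamma nt}{w(w-1)},$$
and gives a code of size $M$. ∎

## 8. Proof of Theorem 3

Write $\langle a,b;y,z\rangle$ for the word with 1 at $a$ and $b$, 2 at $y$, and 3 at $z$. Call $ab$ its *1-pair*. By (1), in a code of distance 5:

- two words share at most one vertex;
- two words whose supports share three coordinates share no vertex;
- no two words have the same support.

Put $\nu=\lfloor(n-1)/2\rfloor$. The words with 2 at a given coordinate have disjoint 1-pairs, so there are at most $\nu$ of them. The same holds for the symbol 3. Suppose, for a contradiction, that $n\in\{8,9\}$ and the code has $M=n\nu$ words. Then each coordinate carries each of the symbols 2 and 3 exactly $\nu$ times.

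**Triples.** For each word $\langle a,b;y,z\rangle$, *mark* the triples $aby$ and $abz$. Two words marking the same triple would share a vertex, so exactly $2M$ triples are marked. The number of unmarked triples is $\binom n3-2M$, which equals $M/3$ for both values of $n$.

The triple $ayz$ is marked exactly when there is a word with 1-pair $yz$ whose support contains $a$. At most one word has 1-pair $yz$, and its support cannot contain both $a$ and $b$. Thus every word contains an unmarked triple.

A triple lies in at most three words. Hence each word contains exactly one unmarked triple, and each unmarked triple lies in exactly three words. These three words restrict to permutations of $(1,2,3)$ that differ everywhere, so the restrictions are cyclic shifts of one another.

**One coordinate.** Fix $x$, and suppose $r$ words have the form $\langle x,b;y,z\rangle$. Their triangles $byz$ are edge-disjoint. Let $U$ be the graph of pairs of the other $n-1$ coordinates that these triangles do not cover. Let $F$ be the graph of 1-pairs of the words with 2 or 3 at $x$. It is the union of two edge-disjoint matchings of size $\nu$.

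Every unmarked triple through $x$ lies in a word with 1 at $x$. So if $yz\in U$, the triple $xyz$ is marked, necessarily by a word with 1-pair $yz$. Hence $U\subseteq F$.

The unmarked triples through $x$ correspond bijectively to the $\nu$ words with 2 at $x$. So exactly $\nu$ of the words $\langle x,b;y,z\rangle$ have $xyz$ unmarked. The pairs $yz$ of the other $r-\nu$ are precisely the edges of $F\setminus U$, because the second rule above keeps $by$ and $bz$ out of $F$. Therefore
$$\binom{n-1}2-3r=|U|=2\nu-(r-\nu).$$

**The case $n=8$.** The equation gives $r=6$ and $|U|=3$. The graph $U$ is $K_7$ minus edge-disjoint triangles, so its degrees are even and it is a triangle. A union of two matchings contains no triangle, a contradiction.

**The case $n=9$.** The equation gives $r=8$ and $|U|=4$. All eight degrees of $U$ are odd, so $U$ is a perfect matching. Since $F$ is 2-regular, $F\setminus U$ is also a perfect matching.

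Write $y\to z$ if some word has 2 at $y$ and 3 at $z$. Let $O$ and $I$ be the sets of out-neighbours and in-neighbours of $x$. Each has four elements.

Among the eight words $\langle x,b;y,z\rangle$, the coordinates $y$ are distinct, and so are the coordinates $z$. For the four words with $xyz$ unmarked, the cyclic shifts give $y\in O$ and $z\in I$. For the other four, $y$ therefore runs through the complement of $O$, and $z$ through the complement of $I$, both taken among the eight coordinates other than $x$. Their pairs $yz$ form a perfect matching. So $O$ and $I$ partition these eight coordinates, and in these four words $y\in I$ and $z\in O$.

This holds for every $x$. So any word $\langle a,b;y,z\rangle$, named so that $ayz$ is its unmarked triple, satisfies
$$a\to y\to b\quad\text{and}\quad b\to z\to a.$$
It follows that every edge of $F$, and hence of $U$, joins $O$ to $I$.

The eight triangles must therefore cover all 12 pairs that lie inside $O$ or inside $I$. But each triangle $byz$ has $y$ and $z$ on opposite sides, so it covers only one such pair. This contradiction proves Theorem 3. ∎

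The exact values of $A_4(n,5,[2,1,1])$ for $n=8,9,10,11,13$ remain open.
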